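\documentclass[11pt]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\Mb}{\overline{M}_n}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vr}{\varrho}

\begin{document}
\title{The Distribution of the Observed Prior Effective Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The observed prior effective sample size (OPESS) of Jones, Trangucci and Chen expresses the impact of a prior as a number of future observations. Its distribution has been studied for a Gaussian mean with a conjugate prior, where it is given by an integral. We find its large-sample distribution, and the limit of its mean (the MOPESS), for regular parametric models satisfying a density condition, in every dimension and for arbitrary smooth priors. Suppose that the two priors being compared have different logarithmic gradients at the true parameter. With one parameter, the OPESS is of order $n^{1/3}$ and has a symmetric limit law that depends on neither the model nor the priors. The MOPESS converges to one half of the nominal prior sample size, plus a skewness term. With two parameters only the skewness term remains, and with three or more the OPESS converges without rescaling. For the Gaussian model we correct the exact formula and treat priors of every strength up to the order of $n$. A Beta-Binomial example shows that the density condition cannot be dropped.
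\end{abstract}

\section{Motivation}

Readers of a Bayesian analysis often want to know how much of the conclusion is due to the prior. An effective prior sample size (EPSS) answers in a familiar unit, the number of observations. \citet{jones} proposed a version that conditions on the data in hand. One adds simulated future samples of various sizes to a baseline analysis, and records the size that best reproduces the actual posterior. This random number $M_n$ is the observed prior effective sample size (OPESS). Its mean $\Mb$, the MOPESS, is the summary to be reported.

To interpret the summary, one needs to know what it measures. The basic example is a Gaussian mean with a $\mathcal N(\mu_0,\sigma^2/z)$ prior, whose nominal EPSS is $z$. For this model, Theorem 4.1 of \citet{jones} writes $P(M_n=k\mid\by)$ as a double integral of a product of noncentral $\chi^2$ probabilities. The formula does not show how $M_n$ is related to $z$, and other models are examined there by simulation only.

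We obtain the distribution for a general class of models, without conjugacy (Theorem \ref{thm:main}). For fixed priors with different logarithmic gradients at the truth, and with $p$ parameters, the answer is as follows.
\begin{center}
\begin{tabular}{lll}
\hline
 & OPESS & Limit of the MOPESS\\ \hline
$p=1$ & $M_n/n^{1/3}$ has a universal symmetric limit & $z_*/2+\kappa$\\
$p=2$ & $\sgn(M_n)\log|M_n|/\log n$ has a uniform limit & $\kappa$\\
$p\ge3$ & $M_n$ converges in distribution & principal-value mean of the limit\\ \hline
\end{tabular}
\end{center}
Here $z_*$ is a local nominal EPSS, and $\kappa$ is a skewness term that vanishes for symmetric scores. For a Gaussian mean the MOPESS therefore tends to $z/2$, and in linear regression with an intercept and a slope it tends to zero. The nominal value is recovered when the prior is strong enough. In the Gaussian model the threshold is $z\asymp n^{1/3}$, and above it we give a closed-form approximation to $\Mb-z$.

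Section \ref{sec:def} reviews earlier work, defines the OPESS, and records the identity on which the proofs rest. Section \ref{sec:gauss} treats the Gaussian model and Section \ref{sec:gen} treats general models. Examples follow in Section \ref{sec:ex} and open questions in Section \ref{sec:disc}. All proofs are in the Appendix.

\section{Defining the OPESS and its distribution}\label{sec:def}

\subsection{Existing results on effective prior sample size}

\citet{clarke} and \citet{morita} match the prior to a posterior based on hypothetical data, and \citet{neuen} average the ratio of prior curvature to Fisher information. These measures do not use the observed sample. \citet{reimherr} match the risks of two posteriors. They derive an asymptotic formula for their measure by letting the prior sample size grow with the data, a device that we borrow in Section \ref{sec:strength}. \citet{ley} bound the Wasserstein distance between two posteriors, without converting it to a sample size.

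The closest work is \citet{jones}. Our references to its theorems and simulations are to the arXiv version of January 2020. The recent survey of \citet{das} compares the OPESS with other measures in small samples. We know of no earlier limit theorem for the OPESS or the MOPESS.

\subsection{Definition}

Let $\by=(y_1,\dots,y_n)$ be a sample from a model $\{f_\theta:\theta\in\Theta\subset\mathbb R^p\}$. Let $q_\pi$ and $q_{\pi^b}$ denote posteriors under the prior $\pi$ and the baseline prior $\pi^b$. Fix a maximal sample size $L$ and draw $\theta\sim q_\pi(\cdot\mid\by)$. Given $\theta$, draw independent samples $\boldsymbol x^{(k)}$ of size $|k|$ from $f_\theta$, one for each integer $|k|\le L-n$. With $\mathcal W$ denoting the (unsquared) $2$-Wasserstein distance, put
\[
W_k=\begin{cases}
\mathcal W\big(q_{\pi^b}(\cdot\mid\by,\boldsymbol x^{(k)}),\,q_\pi(\cdot\mid\by)\big),&k\ge0,\\
\mathcal W\big(q_{\pi}(\cdot\mid\by,\boldsymbol x^{(k)}),\,q_{\pi^b}(\cdot\mid\by)\big),&k<0.
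\end{cases}
\]
The OPESS $M_n$ is the index minimizing $W_k$, with ties broken in a fixed order. The MOPESS is $\Mb=E[M_n\mid\by]$. We write $T=\min_kW_k$ and use the convention $\sgn(0)=1$.

\subsection{A hazard representation}

Given $\by$ and $\theta$, the distances are independent and $W_0$ is constant. For $k\ne0$ let
\[
F_k(t)=P(W_k\le t\mid\by,\theta),\qquad H_k=-\log(1-F_k).
\]
The following identity is standard in the theory of competing risks \citep[see][]{kp}.

\begin{lemma}\label{lem:haz}
Suppose that the $F_k$ are continuous and the minimum is attained. For $k\ne0$ and $0<t\le\infty$,
\begin{align}
P(T>t\mid\by,\theta)&=1_{\{t<W_0\}}\exp\Big\{-\sum_{j\ne0}H_j(t)\Big\},\label{eq:surv}\\
P(M_n=k,\ T\le t\mid\by,\theta)&=E[H_k(T\wedge t)\mid\by,\theta].\label{eq:haz}
\end{align}
\end{lemma}

Thus the MOPESS is the expectation of $\sum_kkH_k(T)$, and $k$ can be paired with $-k$ inside the expectation. This pairing lets us compute a mean of order one for a variable of order $n^{1/3}$.

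\section{Gaussian illustration}\label{sec:gauss}

\subsection{Setup}

Let $y_i\sim\mathcal N(\mu,\sigma^2)$ with $\sigma$ known, let $\pi=\mathcal N(\mu_0,\sigma^2/z)$, and let $\pi^b$ be flat. Write
\[
N=n+z,\qquad \beta=\frac zN,\qquad \mu_n=\frac{n\bar y_n+z\mu_0}{N},\qquad
\delta=\frac{\mu_0-\bar y_n}{\sigma}\sqrt{\frac{nz}{N}}.
\]
The conflict statistic $\delta$ is standard normal under the prior predictive distribution. The posterior draw is $\mu=\mu_n+\sigma\xi/\sqrt N$ with $\xi\sim\mathcal N(0,1)$. Each $F_k$ is an explicit normal probability, given by \eqref{eq:rho} below. We denote the standard normal density by $\phi$.

\subsection{Exact distribution}

\begin{thm}\label{thm:exact}
Let $L=\infty$. Almost surely the minimum is attained at a unique index, and $M_n$ has moments of all orders. Put
\[
t_*(\mu)^2=\min\big\{W_0^2,\ (\mu-\mu_n)^2+\sigma^2/N,\ (\mu-\bar y_n)^2+\sigma^2/n\big\}.
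\]
Then $P(M_n=0\mid\by)=\int\prod_{j\ne0}\{1-F_j(W_0)\}\,q_\pi(d\mu\mid\by)$, and for $k\neq0$,
\[
P(M_n=k\mid\by)=\int\!\!\int_0^{t_*(\mu)}\prod_{j\ne0,k}\{1-F_j(t)\}\,dF_k(t)\,q_\pi(d\mu\mid\by).
\]
The product is positive for every $t<t_*(\mu)$.
\end{thm}

The formula in Theorem 4.1 of \citet{jones} truncates the squared distance at $\sigma^2/N$, and so evaluates $P(M_n=k,\ T^2\le\sigma^2/N\mid\by)$. By the last assertion above, those probabilities sum to less than one whenever $W_0^2>\sigma^2/N$. The reason is that $W_k^2$ tends to $(\mu-\mu_n)^2+\sigma^2/N$, not to $\sigma^2/N$, as $k\to\infty$.

\subsection{Priors of varying strength}\label{sec:strength}

For $\lambda\ge0$ and $\delta\in\mathbb R$, define
\[
\varphi(s,\tau)=(2\pi|s|)^{-1/2}e^{-\lambda\delta^2/(2|s|)}\{\tau^2-(s-\lambda)^2\}_+^{1/2}.
\]
Let $\tau_*>0$ be the random variable for which $\int\varphi(s,\tau_*)\,ds$ is standard exponential. Let $X_{\lambda,\delta}$ have density $s\mapsto E\varphi(s,\tau_*)$. When $\lambda=0$ this law does not involve $\delta$, and it is the law of
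\begin{equation}\label{eq:X}
X=\pm(\mathsf G/\gamma)^{2/3}\mathsf B^{1/2},\qquad \gamma=\frac{1}{\sqrt{2\pi}}\int_{-1}^1\sqrt{\frac{1-s^2}{|s|}}\,ds\approx1.395.
\end{equation}
Here the fair sign, $\mathsf G\sim\text{Gamma}(2,1)$ and $\mathsf B\sim\text{Beta}(1/4,3/2)$ are independent. The standard deviation of $X$ is about $0.505$.

\begin{thm}\label{thm:strength}
Let $n\to\infty$ along datasets and priors with $1\le z=O(n)$, $\delta\to\delta_0\in\mathbb R$ and $2N\le L\le\infty$.
\begin{enumerate}
\item[(a)] Suppose that $z/n^{1/3}\to\lambda<\infty$ and $\delta_0\ne0$. Then $M_n/n^{1/3}\Rightarrow X_{\lambda,\delta_0}$. Moreover, $\Mb/z$ tends to $1/2$ if $\lambda=0$, and to $EX_{\lambda,\delta_0}/\lambda$ if $\lambda>0$.
\item[(b)] Suppose that $z/n^{1/3}\to\infty$. Put $\omega=\sqrt{1-\beta}\,\delta-\sqrt\beta\,\xi$ and $v=\sqrt{Nz}/\{\pi\phi(\omega)\}$. Given $\xi$, we have $(M_n-z)/\sqrt v\Rightarrow\mathcal N(0,1)$. Moreover, $M_n/z\to1$ in probability, and
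\begin{equation}\label{eq:strong}
\Mb=z+\frac{e^{\delta^2/2}}{\sqrt{2\pi}}\cdot\frac{\frac{13}2\beta(1-\beta)+(1-2\beta)\delta^2-1}{\beta^{1/2}(1-\beta)^{3/2}}+o(\beta^{-1/2}).
\end{equation}
\end{enumerate}
\end{thm}

For $\delta_0\ne0$, it follows that $M_n/z\to1$ if and only if $z/n^{1/3}\to\infty$.

Formula \eqref{eq:strong} can be compared with the simulations of \citet{jones}. For $n=20$, $z=10$ and $\bar y_n=\mu_0$ it gives $10.56$, and they report about $10.5$. It also reproduces their U-shaped dependence on $\bar y_n$. At $\delta=0$ the correction is negative exactly when $\beta(1-\beta)<2/13$. This agrees in sign, though not in size, with their finding that $\Mb<z$ for $n=20$ and $z=4$. For $\beta>1/2$, the correction becomes negative under strong conflict.

\section{Theory for general models}\label{sec:gen}

\subsection{Conditions}

Let the data be independent draws from $f_{\theta_0}$, where $\theta_0$ is interior to $\Theta$. The priors are now fixed, and may be improper. Write $\dot\ell$ and $\ddot\ell$ for the gradient and Hessian of $\log f_\theta(x)$ at $\theta_0$.
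\begin{enumerate}
\item[(C1)] On a ball around $\theta_0$, the densities have common support and $\theta\mapsto\log f_\theta(x)$ is $C^3$. Its derivatives of orders one to three are bounded there by a function $B(x)$, with $E_\theta B^j$ bounded on the ball for every $j$. At $\theta_0$ we have $E\dot\ell=0$ and $\Cov(\dot\ell)=-E\ddot\ell=I\succ0$.
\item[(C2)] Both priors have positive $C^3$ densities on this ball.
\item[(C3)] For each $\epsilon>0$ there is a $c>0$ such that, with probability tending to one, both posteriors are proper and satisfy $\int_{|\vartheta-\theta_0|>\epsilon}(1+|\vartheta|^2)\,q(d\vartheta\mid\by)\le e^{-cn}$.
\item[(C4)] Some finite sum of independent copies of $(\dot\ell,\ddot\ell)$ has a bounded density on its affine hull.
\end{enumerate}
The first three conditions are of the usual kind for posterior expansions. The fourth excludes lattice models. It allows $\ddot\ell$ to be an affine function of $\dot\ell$, as happens in exponential families.

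\subsection{Large-sample distribution of the OPESS}

Put $h=\log(\pi/\pi^b)$ and $a=\nabla h(\theta_0)$. Define
\[
\kappa=-\tfrac12E\big[(\dot\ell^\top I^{-1}\dot\ell)(\dot\ell^\top I^{-1}a)\big],
\qquad\text{and, if }p=1,\qquad
z_*=-\frac{h''(\theta_0)}{I}+\frac{a\,E[\dot\ell\ddot\ell]}{I^2}.
\]
In the natural parametrization of an exponential family, $z_*=-h''/I$. This is a local information ratio in the sense of \citet{neuen}, taken relative to the baseline. For conjugate priors it equals the nominal EPSS.

\begin{thm}\label{thm:main}
Assume (C1)--(C4), and let $n^{2/3}\le L-n\le n^A$ for some fixed $A$. The following limits concern the conditional law given $\by$, and hold in probability. If $a=0$, then $E[|M_n|\mid\by]\to0$. If $a\ne0$, there are three cases.
\begin{enumerate}
\item[(a)] If $p=1$, then $M_n/n^{1/3}\Rightarrow X$, defined in \eqref{eq:X}, and $\Mb\to z_*/2+\kappa$.
\item[(b)] If $p=2$, then $\sgn(M_n)\log|M_n|/\log n\Rightarrow\mathrm{Uniform}(-\frac12,\frac12)$ and $\Mb\to\kappa$.
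\item[(c)] If $p\ge3$, let $S_k$, $k\in\mathbb Z$, be independent, with $S_k$ a sum of $|k|$ copies of $\dot\ell$. The minimum of $|I^{-1}(S_k-\sgn(k)a)|$ is attained. Suppose that the minimizer $M_\infty$ is almost surely unique, as it is when $\dot\ell$ has a density. Then $M_n\Rightarrow M_\infty$ and
\[
\Mb\to\sum_{r\ge1}r\{P(M_\infty=r)-P(M_\infty=-r)\}.
\]
The series converges absolutely, and is zero if $\dot\ell$ is symmetric.
\end{enumerate}
\end{thm}

The scales have a simple explanation. A future sample of size $r$ matches the posterior mean to within $t/n$ with probability of order $t^pr^{-p/2}$. It changes the posterior standard deviation by order $r/n^{3/2}$, so all sizes $r\lesssim t\sqrt n$ compete on similar terms. For $p=1$, the expected number of matches reaches one when $t(t\sqrt n)^{1/2}\asymp1$, which gives $r\asymp n^{1/3}$. The series $\sum r^{-p/2}$ diverges logarithmically for $p=2$ and converges for $p\ge3$.

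\section{Further examples}\label{sec:ex}

\subsection{Exponential observations}

Let the data be exponential with rate $\theta$ and true mean $\mu$. Take a flat baseline and $\pi(\theta)\propto\theta^ze^{-z\mu_0\theta}$, with $\mu_0\ne\mu$. The conditions hold, with $z_*=z$ and $\kappa=z(1-\mu_0/\mu)$. Hence
\[
\Mb\to z\left(\frac32-\frac{\mu_0}{\mu}\right).
\]
An informative conjugate prior thus has a negative limiting MOPESS when $\mu_0>3\mu/2$.

\subsection{Simple linear regression model}

Consider the regression example of \citet{jones}, with a standard normal covariate $x$, Gaussian errors $\varepsilon$ of known variance, a Gaussian prior and a flat baseline. Conditions (C1)--(C3) are immediate. For (C4), sum four copies of $(\varepsilon,\varepsilon x,x,x^2)$ and put $s=\sum(x_i-\bar x)^2$. The last two coordinates have density at most $Cs^{1/2}$. Given these, the first two have density at most $Cs^{-1/2}$. The score is symmetric, so $\Mb\to0$ for every fixed Gaussian prior.

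\subsection{Beta-Binomial model}

Without (C4), both the order of the OPESS and the convergence of the MOPESS can fail.

\begin{proposition}\label{prop:bb}
Let the data be Bernoulli$(1/2)$, let $\pi=\mathrm{Beta}(21/4,5)$, let $\pi^b$ be uniform, and let $L$ be as in Theorem \ref{thm:main}. Then (C1)--(C3) hold and, with $\zeta=\sqrt n(\bar y_n-1/2)$,
\[
E\left[\,\left|\frac{M_n}{\sqrt n}+\frac{2\zeta}{1+16\zeta^2}\right|\ \middle|\ \by\right]\to0\quad\text{in probability.}
\]
\end{proposition}

Here the MOPESS is of order $\sqrt n$, and its sign is set by the sampling error in $\bar y_n$.

\section{Discussion and future work}\label{sec:disc}

When the prior is weak relative to the data, the OPESS mainly records which future sample happened to match the posterior mean. The MOPESS averages out this noise, but its limit depends on the dimension and on the skewness of the score. These effects should be kept in mind when values are compared across models.

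Three questions remain open. First, we have no general theorem for lattice models, where we expect arithmetic properties of $\theta_0$ to matter. Second, priors whose strength grows with $n$ are treated only for the Gaussian mean. Third, outside that model we require $L$ to grow at most polynomially.

\appendix

\section{Proof of Lemma \ref{lem:haz} and two consequences}

Throughout the Appendix, the positive constants $c$ and $C$ may change from line to line, and $r=|k|$. A quantity is \emph{negligible} if it is $O(n^{-j})$ for every $j$. The symbol $\Psi(w)$ denotes a bounded function that decreases faster than every power of $|w|$. We often multiply all distances by a constant, and then use $F_k$, $H_k$ and $T$ for the rescaled distances. In this section we condition on $\by$ and $\theta$.

\begin{proof}[Proof of Lemma \ref{lem:haz}]
Independence gives \eqref{eq:surv}. Let $T_k=t\wedge\inf_{j\ne k}W_j$, which is independent of $W_k$. The left side of \eqref{eq:haz} equals $EF_k(T_k)$. The variable $\mathcal E=H_k(W_k)$ is standard exponential, and $H_k(T\wedge t)=\mathcal E\wedge H_k(T_k)$. Now use $E[\mathcal E\wedge x]=1-e^{-x}$.
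\end{proof}

\begin{lemma}\label{lem:law}
Let $s_n(k)$ be real numbers and let $W_0/t_n\to\infty$. Suppose that, for every interval $J$ and every $\tau>0$,
\[
\sum_{k\ne0:\ s_n(k)\in J}H_k(\tau t_n)\to\nu(J,\tau),
\]
where $\nu(J,\cdot)$ is continuous and $\nu(\mathbb R,\cdot)$ increases strictly from $0$ to $\infty$. Then $P(s_n(M_n)\in J)\to E\nu(J,\tau_*)$, where $\nu(\mathbb R,\tau_*)$ is standard exponential.
\end{lemma}

\begin{proof}
By \eqref{eq:surv}, $T/t_n\Rightarrow\tau_*$. The sums are monotone in $\tau$, so they converge locally uniformly. Apply \eqref{eq:haz} with $t=\tau t_n$, let $n\to\infty$, and then let $\tau\to\infty$.
\end{proof}

The next lemma contains the cancellation that produces the factor $1/2$.

\begin{lemma}\label{lem:half}
Let $z=z_n$ be real, with $\bar z=1+|z|=o(n^{1/3})$. Put $\vr_*=(\bar zn^{1/3})^{1/2}$ and $\vr^*=n^{1/3}\log n$. Fix $r_0$, $\alpha$ and a function $\chi$ with $|\chi|\le\Psi$. Suppose that $W_0>\vr^*$, and that $F_k(\vr^*)\to0$ for $0<|k|<r_0$. Suppose also that, uniformly in $r\ge r_0$ and $\vr\in[\vr_*,\vr^*]$,
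\begin{align}
F_{\pm r}(\vr)&=(2\pi nr)^{-1/2}\int V_{\pm r}(w)\Big\{\psi_r(w)\pm\frac{\chi(w)}r+e_{\pm r}(w)\Big\}dw,\label{eq:form}\\
V_{\pm r}(w)&=\big\{\vr^2-(r+\alpha w\sqrt r\mp z)^2+o(\vr)\big\}_+^{1/2},\notag
\end{align}
up to errors whose absolute sum, weighted by $r$, is negligible. Here $|\psi_r|\le\Psi$, and $\psi_r(w)\to\phi(w)$ uniformly over $r\ge\epsilon\vr_*$ for each $\epsilon>0$ and $w$. Further,
\[
|e_{\pm r}|\le\{o(\bar z/\vr)+o(1)/r+Cr^{-3/2}\}\Psi .
\]
Then $P(T>\vr^*)$ is negligible, and $E[M_n;\,T\le\vr^*]=z/2+\int\chi+o(\bar z)$.
\end{lemma}

\begin{proof}
Note that $\bar z=o(\vr)$. Put $u_r=r+\alpha w\sqrt r$. If $r>4\alpha^2w^2$, then $u_r\ge r/2$ and $u_{r+1}-u_r\ge3/4$. The quantities $V_{\pm r}$ are at most $2\vr$. They vanish unless $|u_r|\le\vr+\bar z$, and hence unless $r\le C(\vr+w^2)$. On this range $|V_r^2-V_{-r}^2|\le C\bar z\vr$. Considering separately whether or not $\vr-|u_r|\ge4\bar z$, we obtain
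\[
|V_r-V_{-r}|\le C\bar z\vr^{1/2}\big(1+\big|\vr-|u_r|\big|\big)^{-1/2}.
\]
Consequently the three sums
\begin{equation}\label{eq:three}
\vr^{-3/2}\sum r^{-1/2}V_{\pm r},\qquad \vr^{-5/2}\sum r^{1/2}V_{\pm r},\qquad \bar z^{-1}\vr^{-3/2}\sum r^{1/2}|V_r-V_{-r}|
\end{equation}
are at most $C(1+|w|)^3$.

Fix $w$. For large $n$, the terms with $r\le\epsilon\vr$ or $|r-\vr|\le\epsilon\vr$ contribute at most $C\sqrt\epsilon$ to each of these sums. For the other nonzero terms, with $s=r/\vr$,
\[
V_{\pm r}=\vr\{\sqrt{1-s^2}+o(1)\},\qquad V_r-V_{-r}=\frac{2zs}{\sqrt{1-s^2}}+o(\bar z).
\]
Integration by parts gives
\[
2\int_0^1s^{3/2}(1-s^2)^{-1/2}ds=\int_0^1s^{-1/2}(1-s^2)^{1/2}ds=\gamma\sqrt{2\pi}/2 .
\]
We now use Riemann sums in $r$ and dominated convergence in $w$. With $m(\vr)=\gamma\vr^{3/2}n^{-1/2}$, this yields
\[
\sum_{r\ge r_0}(F_r+F_{-r})=\{1+o(1)\}m(\vr),\qquad
\sum_{r\ge r_0}r(F_r-F_{-r})=\Big\{\frac z2+\int\chi+o(\bar z)\Big\}m(\vr).
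\]
The errors $e_{\pm r}$ are controlled here by \eqref{eq:three} and by $\int\sum r^{-1}V_{\pm r}\Psi\le C\vr\log\vr$. The same bounds give $\sum r|F_r-F_{-r}|\le C\bar z\,m(\vr)$. Since $\max_kF_k\to0$, we have $H_r-H_{-r}=\{1+o(1)\}(F_r-F_{-r})$ uniformly. Hence both relations hold with $H_k$ in place of $F_k$.

In particular, $P(T>\vr^*)\le\exp(-c\log^{3/2}n)$. For $\vr\le\vr_*$, monotonicity gives
\[
\sum_{|k|\ge r_0}|k|H_k(\vr)\le C\vr_*^{5/2}n^{-1/2}=o(\bar z),\qquad \sum_{|k|\ge r_0}H_k(\vr)=o(1).
\]
Therefore, uniformly in $\vr\le\vr^*$,
\[
\sum_{|k|\ge r_0}kH_k(\vr)=\Big\{\frac z2+\int\chi+o(\bar z)\Big\}\sum_{|k|\ge r_0}H_k(\vr)+o(\bar z).
\]
Set $\vr=T\wedge\vr^*$ and take expectations. By \eqref{eq:haz}, the sum on the right has expectation $P(|M_n|\ge r_0,\,T\le\vr^*)$, which tends to one. The indices $|k|<r_0$ contribute $o(1)$ to the mean.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}

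We may take $\sigma=1$. The distance between two univariate normal laws is the Euclidean distance between their (mean, standard deviation) pairs. Thus, for independent standard normal variables $\varepsilon_k$,
\[
W_k^2=\Big(b+\frac{g+\sqrt r\,\varepsilon_k}{m}\Big)^2+(s-m^{-1/2})^2,
\]
where
\[
(m,b,g,s)=\begin{cases}(n+r,\ \mu-\mu_n,\ n(\bar y_n-\mu),\ N^{-1/2}),&k>0,\\ (N+r,\ \mu-\bar y_n,\ N(\mu_n-\mu),\ n^{-1/2}),&k<0.\end{cases}
\]
Fix the sign of $k$. Put $K_0=1+\sqrt{N/n}+\sqrt N|\mu_n-\bar y_n|$ and $K=K_0+2|\xi|$. Then $|b|\le K/\sqrt N$, $|g|\le K\sqrt N$ and $N^{-1/2}\le s\le K/\sqrt N$. For $r\ge N$ we have $r\le m\le2r$, and
\begin{equation}\label{eq:tailexp}
W_k^2-b^2-s^2=\frac{2b\sqrt r\,\varepsilon_k}m-\frac{2s}{\sqrt m}+\frac{2bg}m+\frac{(g+\sqrt r\,\varepsilon_k)^2}{m^2}+\frac1m .
\end{equation}

Let $x\ge CK^8$ and $j=\lceil N\sqrt x\rceil$. With probability at least $1-e^{-cj}$, some $r\in(j,2j]$ has $|\varepsilon_k|\le1$ and $b\varepsilon_k\le0$. For that index, \eqref{eq:tailexp} is at most
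\[
-(Nj)^{-1/2}+7K^2/j\le-\tfrac12(Nj)^{-1/2}.
\]
For $r>Nx$, it is at least $-3K(|\varepsilon_k|+1)(Nr)^{-1/2}$. Such an index can therefore compete only if $|\varepsilon_k|+1\ge\sqrt{r/j}/(6K)$. This has probability at most $2\exp\{-cr/(Nx^{3/4})\}$.

Sum over $r>Nx$ and both signs, and use the Gaussian tail of $\xi$ to remove the restriction on $K$. It follows that the minimum is attained and that, for every $L$,
\begin{equation}\label{eq:tail}
P(|M_n|>Nx\mid\by)\le CN\exp(-cx^{1/4}),\qquad x\ge CK_0^8 .
\end{equation}
This gives all moments. Uniqueness follows from continuity of the $F_k$, and the two formulas follow from independence.

Finally, $W_k^2\to b^2+s^2$ almost surely as $r\to\infty$, so the product vanishes for $t^2>b^2+s^2$. For $t<t_*(\mu)$, each $F_k(t)$ is less than one and decays exponentially in $r$. The product is then positive. \qed

\section{Proof of Theorem \ref{thm:strength}}

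Take $\sigma=1$ and multiply all distances by $2N^{3/2}$. Put $d=\mu_n-\bar y_n$, so that $nd=\delta\sqrt{z(1-\beta)}$. With $m$ and $s$ as in the preceding proof, the rescaled squared distance for $k\ne0$ is
\begin{equation}\label{eq:rho}
\frac{(\varepsilon_k-\omega_k)^2}{b_k^2}+Y_k^2,\qquad b_k=\frac m{2N^{3/2}\sqrt r},\qquad Y_k=2N^{3/2}(s-m^{-1/2}),
\end{equation}
where
\[
\omega_r=\frac{nd}{\sqrt r}-\xi\sqrt{\frac rN},\qquad \omega_{-r}=-\frac{md}{\sqrt r}-\xi\sqrt{\frac rN}.
\]
For every $k$, including $0$, the rescaled distance is at least $c\min(|k-z|,n)$. As $\phi''$ is bounded,
\begin{equation}\label{eq:Fg}
F_k(\vr)=2b_k(\vr^2-Y_k^2)_+^{1/2}\{\phi(\omega_k)+O(b_k^2\vr^2)\}.
\end{equation}

\paragraph{Moments.}
The constant $K_0$ is bounded. By \eqref{eq:tail}, $\|M_n\|_{L^j}\le C_jN\log^5n$, so events of negligible probability contribute negligibly to every moment. One such event is $|\xi|>\log n$.

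Suppose that $z\le n/\log^{10}n$, $|\xi|\le\log n$ and $z+n^{1/3}\le x\le n/\log^2n$. For $x<r\le2x$ we have $|\omega_r|\le C$ and $|Y_r|\le Cx$. Hence $F_r(C'x)\ge c\sqrt{x/n}$ for a suitable $C'$, and
\[
P(T>C'x\mid\xi)\le\exp(-cx^{3/2}n^{-1/2}).
\]
Since $|M_n-z|\le CT$ when $T\le cn$, we obtain
\begin{equation}\label{eq:mom}
\|M_n\|_{L^j}\le C_j(z+n^{1/3})\qquad\text{if }z\le n/\log^{10}n.
\end{equation}

\paragraph{Part (a).}
Let $|\xi|\le\log n$ and $1\le\vr\le n^{1/3}\log n$. The rescaled distance at $k=0$ is at least $c\sqrt{nz}$, because $\delta_0\ne0$. Only indices with $r\le Cn^{1/3}\log n$ have $F_k(\vr)>0$. For these,
\[
Y_{\pm r}=r\mp z+o(1),\qquad 2b_k=(nr)^{-1/2}\{1+O(n^{-1/2})\},
\]
and $\phi(\omega_k)=\phi(\delta\sqrt{z/r})+O(\sqrt{z/n}\log^3n)$. So \eqref{eq:Fg} becomes
\[
F_{\pm r}(\vr)=(2\pi nr)^{-1/2}\{\vr^2-(r\mp z)^2+o(\vr)\}_+^{1/2}\Big\{e^{-\delta^2z/(2r)}+\frac{o(1)}r+O\big(\sqrt{z/n}\log^3n\big)\Big\}.
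\]
Riemann sums verify the hypothesis of Lemma \ref{lem:law}, with $s_n(k)=k/n^{1/3}$, $t_n=n^{1/3}$ and $\nu(J,\tau)=\int_J\varphi(s,\tau)ds$. This proves the limit law. If $\lambda>0$, the mean converges by \eqref{eq:mom}. If $\lambda=0$, apply Lemma \ref{lem:half} with $r_0=1$, $\alpha=0$, $\chi=0$ and $\psi_r(w)=\phi(w)e^{-\delta^2z/(2r)}$.

\paragraph{Part (b).}
Put $\Upsilon=(z^3/N)^{1/2}$, which tends to infinity and is at most $z$. Note that $z/\Upsilon=\beta^{-1/2}$. Choose $c_0$ with $\limsup\beta<c_0<1$, and call $\xi$ \emph{good} if $\omega^2\le2c_0\log\Upsilon$. For good $\xi$,
\[
cz\le v\le z^2\Upsilon^{-c}.
\]
Let $\vr\le\vr_1=\sqrt v\log\Upsilon$. Powers of $\log\Upsilon$ will be absorbed into $\Upsilon^{-c}$. Only indices $k=z+j$ with $|j|\le2\vr$ have $F_k(\vr)>0$, and $k=0$ cannot compete.

We have $\omega_z=\omega$ and $|\sqrt\beta\,\xi|\le C(1+|\omega|)$. Expand $b_k\phi(\omega_k)$ about $k=z$. The linear term in the normal integral \eqref{eq:Fg} vanishes by symmetry, and we get
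\[
F_{z+j}(\vr)=\frac{(\vr^2-Y^2)_+^{1/2}}{\pi v}\Big\{1+\lambda_1j+O\Big(\frac{(1+|\omega|)^4\vr^2}{z^2}\Big)\Big\},\qquad
\lambda_1=\frac1N+\frac{\omega^2-1}{2z}+\frac{\omega\xi}{\sqrt{Nz}}.
\]
Here $Y=Y_{z+j}$, and $j=Y+3Y^2/(4N)+O(|Y|^3/N^2)$. Comparing the sum with an integral gives
\begin{equation}\label{eq:massb}
\sum_kH_k(\vr)=\frac{\vr^2}{2v}+O(\Upsilon^{-c}).
\end{equation}
The same comparison on intervals verifies Lemma \ref{lem:law}, with $s_n(k)=(k-z)/\sqrt v$, $t_n=\sqrt v$ and $\nu(J,\tau)=\pi^{-1}\int_J(\tau^2-s^2)_+^{1/2}ds$. The limit density is
\[
\pi^{-1}\int_{|s|}^\infty(\tau^2-s^2)^{1/2}\,\tau e^{-\tau^2/2}d\tau=\phi(s).
\]
Since $v=o(z^2)$ for fixed $\xi$, it also follows that $M_n/z\to1$.

For the mean, consider the function $j\mapsto j(1+\lambda_1j)(\vr^2-Y^2)_+^{1/2}$. At distance $x$ from the nearer end of its support, its first two derivatives are $O(\vr^{3/2}x^{-1/2})$ and $O(\vr^{3/2}x^{-3/2})$. By the Euler--Maclaurin formula, its sum differs from its integral by $O(1+\vr^{3/2})$. Change variables from $j$ to $Y$ and use $\int Y^2(\vr^2-Y^2)_+^{1/2}dY=\pi\vr^4/8$. The result is
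\begin{equation}\label{eq:meanb}
\sum_jjF_{z+j}(\vr)=\frac{\vr^4}{8v}\Big(\lambda_1+\frac9{4N}\Big)+O(\Upsilon^{-c}v/z).
\end{equation}
We may replace $F$ by $H=F+F^2/2+O(F^3)$ in \eqref{eq:meanb}. Indeed,
\[
F_{z+j}^2=(\pi v)^{-2}\{(\vr^2-j^2)_++O(\Upsilon^{-c}\vr^2)\},\qquad \sum_jj(\vr^2-j^2)_+=O(1+\vr^3),
\]
and $\sum|j|F_{z+j}^3=O(\vr_1^5/v^3)$. All three contributions are $O(\Upsilon^{-c})$.

By \eqref{eq:massb}, $E[(T\wedge\vr_1)^4\mid\xi]=8v^2\{1+O(\Upsilon^{-c})\}$. Hence \eqref{eq:haz} gives, for good $\xi$,
\[
E[M_n-z;\,T\le\vr_1\mid\xi]=\frac{\sqrt\beta}{4\pi\phi(\omega)}\Big\{13+\frac{2(\omega^2-1)}\beta+\frac{4\omega\xi}{\sqrt\beta}\Big\}+O(\Upsilon^{-c}v/z).
\]

We have $\omega\sim\mathcal N(\sqrt{1-\beta}\,\delta,\beta)$ and $c_0>\limsup\beta$. Together with \eqref{eq:massb}, this shows that the event that $\xi$ is not good or $T>\vr_1$ has probability $O(\Upsilon^{-1-c})$. The two moment bounds give $\|M_n\|_{L^j}\le z\Upsilon^{o(1)}$ for every $j$. By H\"older's inequality, this event contributes $o(z/\Upsilon)=o(\beta^{-1/2})$ to $E[M_n-z]$.

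It remains to average over $\xi$. As $\beta$ is bounded away from one, $(1+\omega^2)e^{\omega^2/2}$ is uniformly integrable. So the error term and the restriction to good $\xi$ each cost $o(\beta^{-1/2})$. We have $Ee^{\omega^2/2}=(1-\beta)^{-1/2}e^{\delta^2/2}$. After tilting by $e^{\omega^2/2}$, the variable $\omega$ is normal with mean $\delta/\sqrt{1-\beta}$ and variance $\beta/(1-\beta)$. Substituting $\sqrt\beta\,\xi=\sqrt{1-\beta}\,\delta-\omega$ gives \eqref{eq:strong}. \qed

\section{Proof of Theorem \ref{thm:main}}

We use two known results.

\emph{Strong log-concavity.} Let $\nu$ have density proportional to $e^{-V}$ on a ball, with $\nabla^2V\succeq\Sigma^{-1}$. Then $\Cov(\nu)\preceq\Sigma$ \citep{brl}. The Talagrand and logarithmic Sobolev inequalities \citep{ov,bl} give, for any $\nu'$ with a smooth positive density on the ball,
\begin{equation}\label{eq:TI}
\mathcal W(\nu',\nu)\le\|\Sigma\|_{\rm op}\,\|\nabla\log(d\nu'/d\nu)\|_{L^2(\nu')}.
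\end{equation}

\emph{Edgeworth expansion} \citep[Theorem 19.2]{br}. Let $U$ have mean zero, identity covariance and all moments, and let some finite sum of copies of $U$ have a bounded density. For large $r$, the density of the normalized sum of $r$ copies is
\begin{equation}\label{eq:edge}
\phi(w)\{1+r^{-1/2}P_1(w)+r^{-1}P_2(w)\}+O(r^{-3/2}\Psi(w)).
\end{equation}
Here $P_2$ is a polynomial and $P_1(w)=\frac16E(U^\top w)^3-\frac12E[|U|^2U^\top w]$.

\subsection{Reductions}

Fix a large $K$ and then a small $\epsilon_0$. Consider datasets that satisfy the bounds in (C3) for $\epsilon_0$, together with
\[
\Big|\sum\dot\ell(y_i)\Big|+\Big|\sum(\ddot\ell(y_i)+I)\Big|\le K\sqrt n,\qquad\sum B(y_i)\le Kn.
\]
Their probability is eventually as close to one as we wish, if $K$ is large. It therefore suffices to prove the limits along any sequence of such datasets.

Use the coordinate $u=\sqrt n(\vartheta-\theta_0)$, and put $\zeta=I^{-1}n^{-1/2}\sum\dot\ell(y_i)$, which is bounded. Let $P^+$ and $P^-$ be the posteriors of $u$ given $\by$ under $\pi$ and $\pi^b$. On $|u|\le\epsilon_0\sqrt n$, the log density $l$ of either one satisfies
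\begin{equation}\label{eq:logd}
\nabla l(u)=-I(u-\zeta)+O\Big(\frac{1+|u|^2}{\sqrt n}\Big),\qquad \nabla^2l(u)=-I+O\Big(\frac{1+|u|}{\sqrt n}\Big).
\end{equation}
For small $\epsilon_0$, $l$ is strongly concave there. With (C3), this gives
\begin{equation}\label{eq:subg}
\int_{|u|>x}(1+|u|^2)\,dP^\pm\le Ce^{-cx^2},\qquad x\le\epsilon_0\sqrt n.
\end{equation}
Write the posterior draw as $\theta=\theta_0+\xi/\sqrt n$. Then $E|\xi|^2\le C$, and $P(|\xi|>\log n)$ is negligible. As $|M_n|\le n^A$, we may condition on a value with $|\xi|\le\log n$. All estimates below are uniform in such $\xi$.

We may also assume that the $F_k$ are continuous. To see this, add $\epsilon(o_k+U_k)$ to $W_k$, where $o_k$ is the rank of $k$ in the tie-breaking order, $U_0=0$, and the other $U_k$ are independent and uniform on $(0,1)$. There are finitely many indices. So for small enough $\epsilon=\epsilon(n,\by,\theta)$, the distances change by at most $e^{-n}$, and $M_n$ changes with probability at most $e^{-n}$.

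From now on, distances are rescaled to $D_k=nW_k$.

\subsection{Linearizing the distance}

Linearization of $\mathcal W$ under small perturbations is a familiar idea \citep{ov}. We need a version with a relative error of order $n^{-1/2}$.

For $k=\pm r$, let $S_k$, $J_k$ and $B_k$ be the sums of $\dot\ell$, $-\ddot\ell$ and $B$ over $\boldsymbol x^{(k)}$. Put
\[
Z=-\nabla^2h(\theta_0),\qquad g_k=S_k\mp a,\qquad G_k=J_k\mp Z,
\]
using the upper signs for $k=0$. For a symmetric matrix $G$, let $A_G$ be the symmetric solution of $A_GI+IA_G=G$. Define the norms
\[
\|G\|^2=\tr(A_GI^{-1}A_G),\qquad Q(g,G)^2=|I^{-1}(g-G\zeta/\sqrt n)|^2+\|G\|^2/n .
\]
Since $\zeta$ is bounded, $Q(g,G)\asymp|g|+|G|/\sqrt n$. Write $Q_k=Q(g_k,G_k)$.

\begin{lemma}\label{lem:lin}
Assume (C1)--(C3). Outside an event of negligible probability, the following statements hold for all $k$.
\begin{enumerate}
\item[(i)] If $r\ge\sqrt n\log^3n$, then $D_k\ge c\log^3n$.
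\item[(ii)] Otherwise, $Q_k\le n^{0.3}$ and $|D_k-Q_k|\le Cn^{-1/2}Q_k(1+Q_k)+n^{-0.9}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating $\nabla f_\theta=f_\theta\nabla\log f_\theta$ along a segment shows that $E_\theta\dot\ell$ and $E_\theta\ddot\ell+I$ are $O(|\theta-\theta_0|)$. By Rosenthal's inequality, the event
\begin{equation}\label{eq:good}
|S_k|+|J_k-rI|\le C\big(rn^{-1/2}\log n+r^{1/2}n^{0.02}\big),\qquad B_k\le C(r+n^{0.04})
\end{equation}
fails with negligible probability, under both $\theta$ and $\theta_0$. On this event $r\le C(|J_k|+n^{0.04})$. There are only polynomially many $k$, so we may consider them one at a time.

\emph{Localization.} We use the numerator and denominator argument of \citet{schwartz}. Let $\mathcal B=\{|u|\le\log^2n\}$. The augmented posterior is $\widetilde P\propto\mathcal L\,P^\mp$, where $\mathcal L(u)=\prod_if_\vartheta(x_i^{(k)})/f_\theta(x_i^{(k)})$ satisfies $E_\theta\mathcal L(u)\le1$. By \eqref{eq:subg} and Markov's inequality, outside a negligible event,
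\[
\int_{\mathcal B^c}(1+|u|^2)\mathcal L\,dP^\mp\le e^{-c\log^4n}.
\]
By \eqref{eq:good}, $\mathcal L\ge e^{-1}$ on $|u-\xi|\le n^{-A-1}$. By \eqref{eq:logd}, this set has $P^\mp$-mass at least $e^{-C\log^2n}$. Thus conditioning $\widetilde P$ or $P^\pm$ on $\mathcal B$ moves it a negligible distance in $\mathcal W$. Applying \eqref{eq:TI} on $\mathcal B$ with \eqref{eq:logd} also gives
\begin{equation}\label{eq:bvm}
\mathcal W(P^\pm,\mathcal N(\zeta,I^{-1}))\le Cn^{-1/2}.
\end{equation}
Recall that $D_k=\sqrt n\,\mathcal W(\widetilde P,P^\pm)$.

\emph{Proof of (i).} By \eqref{eq:logd} and \eqref{eq:good}, the negative Hessian of the log density of $\widetilde P$ on $\mathcal B$ is at least $\{1+r/(2n)\}I$. So its restriction to $\mathcal B$ has covariance at most $I^{-1}/\{1+r/(2n)\}$. The distance between two laws is at least the difference of their values of $(\tr\Cov)^{1/2}$. With \eqref{eq:bvm}, this gives $\mathcal W(\widetilde P,P^\pm)\ge c\min(r/n,1)-Cn^{-1/2}$.

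\emph{Proof of (ii).} The bound on $Q_k$ follows from \eqref{eq:good}. Let $l$ and $\tilde l$ be the log densities of $P^\pm$ and $\widetilde P$. On $\mathcal B$, $\tilde l$ is uniformly strongly concave, and
\[
\nabla\tilde l(u)=\nabla l(u)+\frac{g_k}{\sqrt n}-\frac{G_ku}n+O\Big(\frac{(1+B_k)|u|^2}{n^{3/2}}\Big).
\]
Define
\[
\Phi(u)=u+b-\mathsf A(u-\zeta),\qquad \mathsf A=A_{G_k}/n,\qquad b=I^{-1}(g_k/\sqrt n-G_k\zeta/n).
\]
Then $\epsilon:=|b|+|\mathsf A|\le CQ_k/\sqrt n=o(1)$. The map $\Phi$ is the gradient of a convex function, so it transports $P^\pm$ optimally to its image $P'$. Using \eqref{eq:bvm},
\[
\mathcal W(P^\pm,P')=\|b-\mathsf A(u-\zeta)\|_{L^2(P^\pm)}=Q_k/\sqrt n+O(\epsilon/\sqrt n).
\]
We have $\Phi^{-1}(u)=u-b+\mathsf A(u-\zeta)+O(\epsilon^2(1+|u|))$. By \eqref{eq:logd}, the log density of $P'$ on $\mathcal B$ therefore has gradient
\[
\nabla l(u)+Ib-(I\mathsf A+\mathsf AI)(u-\zeta)+O\big(\epsilon(\epsilon+n^{-1/2})(1+|u|^2)\big).
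\]
The second and third terms sum to $g_k/\sqrt n-G_ku/n$. The restriction of $P'$ to $\mathcal B$ has bounded fourth moment and is negligibly far from $P'$. So \eqref{eq:TI} gives
\[
\mathcal W(P',\widetilde P)\le C\{\epsilon^2+\epsilon n^{-1/2}+(1+B_k)n^{-3/2}\}.
\]
Finally, $B_k\le C(\sqrt n\,Q_k+n^{0.04})$, and the triangle inequality proves (ii).
\end{proof}

\subsection{Distribution of the distances}

Lemma \ref{lem:lin} gives $D_0=|I^{-1}a|+O(n^{-1/2})$. We therefore need only thresholds $t\le t_0=1+|I^{-1}a|$.

As in \citet{efron}, regress the Hessian on the score:
\[
-\ddot\ell=I+\Gamma\dot\ell+R,
\]
where $\Gamma$ is a linear map and $R$ is centered and uncorrelated with $\dot\ell$. Let $R_k$ be the sum of $R$ over $\boldsymbol x^{(k)}$, and put $Z_*=Z-\Gamma a$. Then
\[
G_k-\Gamma g_k=rI+R_k\mp Z_* .
\]
Replacing $G_k$ by this matrix changes $Q_k$ by a factor $1+O(n^{-1/2})$. Let $F_k^0$ be the distribution function of the resulting statistic when the future sample is drawn from $f_{\theta_0}$.

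If \eqref{eq:good} holds and $Q_k\le t_0+1$, then $|S_k|\le C$ and $r+|J_k|+B_k\le C\sqrt n$. On this event, the log likelihood ratio of $\theta$ to $\theta_0$ for the future sample is $O(\eta)$, where $\eta=(1+|\xi|^2)/\sqrt n$. Put $t^\pm=\{t\pm C(tn^{-1/2}+n^{-0.9})\}_+$. Lemma \ref{lem:lin} now yields, up to negligible terms,
\begin{equation}\label{eq:sand}
(1-C\eta)F_k^0(t^-)\le F_k(t)\le(1+C\eta)F_k^0(t^+).
\end{equation}

Write $R=\mathcal RU''$, where $\mathcal R$ is linear and injective and $U''$ has identity covariance. Apply \eqref{eq:edge} to $U=(U',U'')$ with $U'=I^{-1/2}\dot\ell$, which (C4) permits. Let $w$ denote the normalized sum of $U''$. If $R=0$, let $U''$ be an independent dummy normal variable and put $\mathcal R=0$.

Expand \eqref{eq:edge} in its first block of arguments about zero. For $|g|\le Ct^+$, the joint density of $(S_k,w)$ at $(\pm a+g,w)$ is
\[
(2\pi r)^{-p/2}(\det I)^{-1/2}\Big\{\psi_r(w)\pm\frac{\chi(w)}r+O\big((t^+/r+r^{-3/2})\Psi(w)\big)\Big\},
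\]
where
\begin{align*}
\psi_r(w)&=\phi(w)\big\{1+r^{-1/2}P_1(0,w)+r^{-1}\big(P_2(0,w)-a^\top I^{-1}a/2\big)\big\},\\
\chi(w)&=\tfrac12\phi(w)\,E\big[(U'^\top I^{-1/2}a)\{(U''^\top w)^2-|U|^2\}\big].
\end{align*}
The function $\psi_r$ is the same for both signs, and $\int\chi=\kappa$.

For fixed $G$, the set $\{g:Q(g,G)\le t\}$ lies in $|g|\le Ct$. Its volume is $\det I$ times the volume of the unit ball times
\[
v_t(G)=(t^2-\|G\|^2/n)_+^{p/2}.
\]
Put $c_1=(\det I)^{1/2}\,\mathrm{vol}(\text{unit ball})/(2\pi)^{p/2}$. For a large fixed $r_0$ and $r\ge r_0$, the function $F_k^0$ is continuous. So \eqref{eq:sand} provides numbers $t_{\pm r}\in[t^-,t^+]$ such that, up to negligible terms,
\begin{equation}\label{eq:master}
F_{\pm r}(t)=c_1r^{-p/2}\int v_{t_{\pm r}}(rI+\sqrt r\,\mathcal Rw\mp Z_*)\Big\{\psi_r\pm\frac\chi r+O\big((\eta+t^+/r+r^{-3/2})\Psi\big)\Big\}dw .
\end{equation}
The integrand vanishes unless
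\begin{equation}\label{eq:supp}
r\le C(1+t\sqrt n+|w|^2).
\end{equation}
In particular, the terms with $r>n^{2/3}$ have a negligible weighted sum, so the cutoff $L$ plays no role. Increasing $r_0$, we may assume that $F_k(t_0)\le1/2$ for $r\ge r_0$.

For fixed $k\ne0$, the sum $S_k$ has no atoms, since an atom would persist under convolution and contradict (C4). Thus \eqref{eq:sand} shows that
\begin{equation}\label{eq:small}
F_k(t)\to0\quad\text{for fixed }k\ne0\text{ whenever }t\to0.
\end{equation}

\subsection{Completion of the proof}

\paragraph{The case $a=0$.}
Here $D_0\le Cn^{-1/2}$, so $E|M_n|\le\sum_{k\neq0}|k|F_k(Cn^{-1/2})$. The terms with $r<r_0$ tend to zero by \eqref{eq:small}. The rest sum to $O(n^{-p/2})$ by \eqref{eq:master} and \eqref{eq:supp}. From now on assume $a\ne0$, so that $D_0$ is bounded away from zero.

\paragraph{Part (a).}
For $p=1$ we have $\|G\|^2=G^2/(4I^3)$ and $c_1=\sqrt{2I/\pi}$. Also $\Gamma=-E[\dot\ell\ddot\ell]/I$, so $Z_*/I=z_*$. Put $\vr=2\sqrt{In}\,t$. For $\vr\le n^{1/3}\log n$, passing from $t$ to $t_{\pm r}$ changes $\vr$ by $o(1)$. Moreover $t^+=o(1)$ and $\eta=o(1/\vr)$.

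Hence \eqref{eq:master} has the form \eqref{eq:form}, with $z=z_*$ and $\alpha=\mathcal R/I$. Lemma \ref{lem:half} and \eqref{eq:small} give $\Mb\to z_*/2+\kappa$. Riemann sums in \eqref{eq:form} verify Lemma \ref{lem:law}, with $\nu(J,\tau)=\int_J\varphi(s,\tau)ds$ at $\lambda=0$. This gives the limit law.

\paragraph{A bound for $p\ge2$.}
The function $x\mapsto x_+^{p/2}$ is now Lipschitz on bounded sets. Therefore, for every $G$,
\begin{equation}\label{eq:lip}
|v_{t_r}(G-Z_*)-v_{t_{-r}}(G+Z_*)|\le C(tn^{-1/2}+n^{-0.9}).
\end{equation}

\paragraph{Part (b).}
Let $p=2$. Once $r\ge C(1+|w|^2)$, we have $\|rI+\sqrt r\,\mathcal Rw\mp Z_*\|\asymp r$. So for any function $\psi$ with $|\psi|\le\Psi$, uniformly in $t\le t_0$,
\begin{equation}\label{eq:logsum}
\sum_{r\ge r_0}\frac1r\int v_{t_{\pm r}}(rI+\sqrt r\,\mathcal Rw\mp Z_*)\,\psi(w)\,dw=t^2\log_+(t\sqrt n)\int\psi+O(t^2)+o(1).
\end{equation}
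Since $\psi_r-\phi=O(r^{-1/2}\Psi)$, it follows that
\[
H(t):=\sum_{|k|\ge r_0}H_k(t)=2c_1t^2\log_+(t\sqrt n)+O(t^2)+o(1).
\]
Restricting the sum to a range of $\log r/\log n$ verifies Lemma \ref{lem:law}. We take $s_n(k)=\sgn(k)\log|k|/\log n$, $t_n=(c_1\log n)^{-1/2}$ and $\nu(J,\tau)=\tau^2|J\cap[-\frac12,\frac12]|$. This proves the limit law. We also obtain $P(T>t)\le C\exp(-ct^2\log n)$.

Next insert \eqref{eq:master} into $\sum_{r\ge r_0}r(H_r-H_{-r})$. Up to $o(1)$, the contributions are as follows.
\begin{itemize}
\item The $\psi_r$ terms give $O(t^2)$, by \eqref{eq:supp} and \eqref{eq:lip}.
\item The $\chi$ terms give $\kappa H(t)+O(t^2)$, by \eqref{eq:logsum}.
\item The error terms give $O(\eta t^3\sqrt n+t^3\log n+t^2)$.
\item Replacing $F_k$ by $H_k$ costs $O(\sum|k|F_k^2)=O(t^4\log n)$.
\end{itemize}
Thus, uniformly in $t\le t_0$,
\[
\sum_{|k|\ge r_0}kH_k(t)=\kappa H(t)+O\big((1+|\xi|^2)t^2+t^3\log n\big)+o(1).
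\]
Set $t=T$ and take expectations. By \eqref{eq:haz} and \eqref{eq:small}, $EH(T)=P(|M_n|\ge r_0)\to1$. The tail bound gives $ET^2\to0$ and $ET^3\log n\to0$. Averaging over $\xi$ yields $\Mb\to\kappa$.

\paragraph{Part (c).}
Let $p\ge3$. For fixed $k$, \eqref{eq:sand} shows that $D_k\wedge t_0$ converges in law to $|I^{-1}(S_k-\sgn(k)a)|\wedge t_0$, with $S_k$ drawn under $\theta_0$. By \eqref{eq:master},
\[
\sum_{|k|>j}F_k(t_0)\le Cj^{1-p/2}+o(1),\qquad j\ge r_0 .
\]
The limiting variables obey the same bound by \eqref{eq:edge}. So their minimum is attained, by the Borel--Cantelli lemma. Independence and uniqueness then give $M_n\Rightarrow M_\infty$.

For $r\ge r_0$ we have $|H_r-H_{-r}|\le2|F_r-F_{-r}|$. Combining \eqref{eq:haz}, \eqref{eq:master}, \eqref{eq:supp} and \eqref{eq:lip} gives
\[
\sum_{r>j}r\,|P(M_n=r)-P(M_n=-r)|\le2\sup_{t\le t_0}\sum_{r>j}r|F_r(t)-F_{-r}(t)|\le Cj^{1-p/2}+C\eta n^{1/4}.
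\]
The last term tends to zero. Fatou's lemma shows that the limiting series converges absolutely. Letting $n\to\infty$ and then $j\to\infty$ gives the limit of $\Mb$. If $\dot\ell$ is symmetric, then so is $M_\infty$. \qed

\section{Proof of Proposition \ref{prop:bb}}

Conditions (C1)--(C3) follow from the explicit Beta posteriors. Lemma \ref{lem:lin} and the reductions preceding it do not use (C4). In this model $I=4$, $J_k=4r$, $S_k\in2\mathbb Z$ and $a=1/2$. Put $s=4k/\sqrt n$ and $g=\sgn(k)S_k-1/2$. Then
\[
4Q_k=\{(g-s\zeta)^2+s^2/16\}^{1/2}+O(n^{-1/2}).
\]
For fixed $g$, the expression in braces has minimum $g^2/(1+16\zeta^2)$, attained at $s=16g\zeta/(1+16\zeta^2)$. Over $g\in2\mathbb Z-1/2$ and $s\in\mathbb R$, it therefore has a unique minimizer,
\[
g=-\tfrac12,\qquad s_*=-\frac{8\zeta}{1+16\zeta^2}.
\]
This minimizer is well separated, uniformly over bounded $\zeta$.

For even $r\le C\sqrt n$ and $|\xi|\le\log n$, Stirling's formula gives $P_\theta(S_k=0)\ge cn^{-1/4}$. Any fixed neighborhood of $s_*$ contains of order $\sqrt n$ even indices. Outside a negligible event, one of them has $S_k=0$, that is, $g=-1/2$. By Lemma \ref{lem:lin}, for each $\epsilon>0$ the event $|4M_n/\sqrt n-s_*|>\epsilon$ then has negligible probability. Since $|M_n|\le n^A$, the convergence also holds in mean. \qed

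\end{document}
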